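\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Minimize}{\mathop{\rm Minimize}\limits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Thin limit for packed elastic wires]{Thin limit of the packing problem for an elastic wire in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least bending energy of a self-avoiding wire packed in a three-dimensional container, in the limit where the thickness tends to zero at fixed volume fraction. This is the ground state problem behind the spool models of viral DNA. The energies $\Gamma$-converge to a convex functional of the joint distribution of position and tangent. The only trace of self-avoidance is that the local volume fraction cannot exceed $\pi/\sqrt{12}$: any number of directions can be interlaced up to this density at no cost, in any knot type. For a ball we compute the limit energy to third order in the volume fraction. We also show that a ground state never contains a coaxial spool, whatever the container.
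\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model and main results}

We study the following packing problem for an elastic wire in a container $\Omega\subset\R^3$:
\begin{equation}\label{problem}
\Minimize_{\gamma}:\ \B[\gamma]=\int_\gamma\kappa^2\,ds.
\end{equation}
The competitors are the curves of a given length $L$, open or closed, whose tube of radius $r$ lies in $\Omega$ and does not overlap itself. The symbols $\kappa$ and $s$ stand for curvature and arclength. We call $\B$ the {\it bending energy}, $r$ the {\it thickness}, and
$$f=\sqrt{12}\,r^2L/|\Omega|$$
the {\it filling ratio}. Thus $f=1$ corresponds to the hexagonal packing of parallel cylinders. We are interested in the limit $r\downarrow0$ with $f$ fixed.

Problem (\ref{problem}) is the basic elastic model for DNA in a viral capsid. The classical candidate for its solution is the {\it inverse spool} \cite{RB,KTBG,PKP}, in which hexagonally packed coaxial circles fill the container from the wall inwards. In the unit ball its energy per unit length is
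$$e_{\rm sp}(f)=\frac3f\left(\operatorname{artanh}f^{1/3}-f^{1/3}\right)=1+\frac35f^{2/3}+O(f^{4/3}),$$
which diverges as $f\uparrow1$. Curk, Farrell, Dobnikar and Podgornik \cite{CFDP} asked for the ground state of a long, thin, hard wire without assuming symmetry. They showed that two or three nested spools beat a single one, and left open whether there are better arrangements. To our knowledge the limit energy has not been identified for any $f$.

We identify it for all $f$ and all Lipschitz containers. Describe a wire by the distribution $\mu$ of its position $x$ and unit tangent $v$, with arclength weighted by $\sqrt{12}\,r^2$. The precise form of the next statement is given in Theorem \ref{gammathm} and Corollary \ref{mincoro}.

\begin{theorem}[Thin limit]\label{main1}
For a measure $\mu$ on $\overline\Omega\times\Sp$ let
$$E[\mu]:=\min\left\{\int|a|^2d\mu\ \Big|\ v\cdot\nabla_x\mu+{\rm div}_v(a\mu)=0\right\}.$$
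As $r\downarrow0$, the energies $\sqrt{12}\,r^2\B$ $\Gamma$-converge to $E$, restricted to the measures whose density in $x$ is at most one. In particular, for $0<f<1$ the least energy per unit length in {\rm(\ref{problem})} converges to
$$e(f):=\frac1{f|\Omega|}\min\left\{E[\mu]\mid \mu\text{ has mass }f|\Omega|\text{ and density at most one}\right\}.$$
The limit is the same for open wires and for closed wires of any fixed knot type.
\end{theorem}

The limit problem is convex, so lower bounds can be certified by a single test function. This gives the following; see Theorem \ref{ballthm}.

\begin{theorem}[The ball]\label{main2}
If $\Omega$ is the unit ball, then $e(f)<\min\{3,e_{\rm sp}(f)\}$ for all $0<f<1$, and
\begin{equation}\label{expansion}
e(f)=1+\frac13f+\frac{71}{432}f^2+\frac{31}{324}f^3+O(f^4).
\end{equation}
\end{theorem}

\noindent
The spool thus predicts the wrong power at low filling and a spurious divergence at close packing. At half filling our bounds give $1.22<e(1/2)<1.24$, whereas $e_{\rm sp}(1/2)>1.72$. The expansion (\ref{expansion}) is attained by planar rosettes that fill a spherical shell and oscillate across it about $\sqrt{3/2}$ times per turn. Moreover, in any container, a minimizer cannot contain even a thin ring of spool (Theorem \ref{nospool}). This also excludes the nested spools of \cite{CFDP}. We do not obtain a closed formula for $e(f)$ at all $f$, nor a rate of convergence in $r$.

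The difficult part of Theorem \ref{main1} is the limsup condition. A limit measure has many directions at each point. Two families of strands can be stacked in layers parallel to both, but a third family has to pierce the layers, so one might expect a loss of density. We show that there is none. The key step (Lemma \ref{seplem}) makes two overlapping families disjoint by a perturbation that is small in $C^2$ along every strand and almost does not raise the sum of their densities. It can be applied to one pair after another, on finer and finer scales. The separated families are then converted into a single wire.

\subsection{Related problems}

We place these results in two contexts.

\subsubsection{Viewpoint of packing models}

Continuum theories of packed DNA usually describe the wire by a divergence-free vector field. In such a model, with additional torsional and cohesive energies, Klug and Ortiz \cite{KO} found that toroidal solenoids, and fine mixtures of solenoid and spool, beat the spool. Shin and Grason \cite{SG} found twisted solenoids in a related model. Theorem \ref{main1} derives a continuum theory from (\ref{problem}), and its variable is a distribution of directions at each point.

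Gonzalez, Maddocks, Schuricht and von der Mosel \cite{GMSM} developed the existence theory for elastic curves of fixed thickness. The thin limit at fixed length leads to elastic knots \cite{GRM}, whose energy does depend on the knot type. Confined curves of zero thickness are studied in \cite{DMR,DMN,Wo,BW}, and Mugnai \cite{Mu} recently found the sharp asymptotics for long Jordan curves in a disc. There is no excluded volume in those problems. The constant $\pi/\sqrt{12}$ enters our proof through the cylinder packing theorem of Bezdek and Kuperberg \cite{BK}, in the finite form due to Kusner \cite{Ku}.

\subsubsection{Viewpoint of variational limits}

The functional $E$ is a three-dimensional version of the convex lifting of the elastica energy used in imaging by Chambolle and Pock \cite{CP}. The approximation of stationary measures by closed curves in \S\ref{bundlesec} follows an idea of Ma\~n\'e \cite{Ma}. Lamination on separated scales is standard for composites \cite{Mil}; the point here is to carry it out for curved families while controlling second derivatives.

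Our lower bounds complete a square so that the cross term is a total derivative. This is the device of Modica and Mortola \cite{MM}, which Miura \cite{Mi} applied to the bending energy with a primitive depending on the tangent. The primitive in Lemma \ref{callem} also depends on the position. It is a weighted form of the function $x\cdot v$ used by Chakerian \cite{Ch}.

\subsection{Organization}

The definitions are collected in \S\ref{presec}. The limit problem is analyzed in \S\ref{minsec}. The convergence theorem is stated in \S\ref{gammasec}, and its two halves are proved in \S\ref{liminfsec} and \S\ref{limsupsec}.

\section{Energies and spaces of measures}\label{presec}

Throughout, $\Omega\subset\R^3$ is a bounded connected open set with Lipschitz boundary.

\begin{definition}[Wire]\label{wiredef}
A {\it wire of thickness $r$} is an open or closed unit speed $C^{1,1}$-curve $\gamma$ such that $|\gamma''|\leq1/r$, ${\rm dist}(\gamma,\R^3\setminus\Omega)\geq r$, and $|\gamma(s)-\gamma(t)|\geq2r$ whenever $s$ and $t$ are at distance at least $\pi r$ along the curve.
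\end{definition}

This is a usual way to express that the tube does not overlap itself, cf.\ \cite{LSDR}. By the curvature bound, an arc of length $l\leq\pi r$ has chord at least $2r\sin(l/2r)\geq2l/\pi$. Hence a wire of thickness $r$ is also a wire of any smaller thickness.

For a regular curve $\gamma$, let $[\gamma]$ be the measure on $\R^3\times\Sp$ given by
$$\int\varphi\,d[\gamma]=\int_\gamma\varphi(\gamma,\gamma'/|\gamma'|)\,ds.$$
Let $\mathcal M$ be the set of finite nonnegative measures on $\overline\Omega\times\Sp$, and write $|\mu|$ for the total mass. Weak convergence in $\mathcal M$ is metrized by
$$d(\mu,\nu):=\sup\left\{\int\varphi\,d(\mu-\nu)\ \Big|\ |\varphi|\leq1,\ {\rm Lip}\,\varphi\leq1\right\}.$$
The {\it density} of $\mu$ is the Lebesgue density of its $x$-marginal. We denote by $\A$ the compact convex set of all $\mu\in\mathcal M$ whose $x$-marginal is at most Lebesgue measure.

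\begin{definition}[Limit energy]
A {\it curvature field} for $\mu\in\mathcal M$ is a field $a\in L^2(\mu;\R^3)$ with $a\cdot v=0$ and
\begin{equation}\label{stat}
\int\left(v\cdot\nabla_x\varphi+a\cdot\nabla_v\varphi\right)d\mu=0\quad\text{for all }\varphi\in C^\infty(\R^3\times\Sp),
\end{equation}
where $\nabla_v$ is the gradient on $\Sp$. We define $E[\mu]$ as the least value of $\int|a|^2d\mu$ among curvature fields, and $E[\mu]=\infty$ if there is none. For $0\leq m\leq|\Omega|$ we put
$$I(m):=\inf\{E[\mu]\mid\mu\in\A,\ |\mu|=m\},\qquad e(f):=\frac{I(f|\Omega|)}{f|\Omega|}.$$
\end{definition}

\begin{lemma}\label{duallem}
For every $\mu\in\mathcal M$,
\begin{equation}\label{dual}
E[\mu]=\sup_\varphi\int\left(-2v\cdot\nabla_x\varphi-|\nabla_v\varphi|^2\right)d\mu.
\end{equation}
In particular $E$ is lower semicontinuous, subadditive and positively homogeneous.
\end{lemma}

\begin{proof}
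If $a$ is a curvature field, the integral equals $\int(2a\cdot\nabla_v\varphi-|\nabla_v\varphi|^2)d\mu\leq\int|a|^2d\mu$. Conversely, let the supremum be $S<\infty$. Optimizing over multiples of $\varphi$ gives $|\int v\cdot\nabla_x\varphi\,d\mu|\leq S^{1/2}\|\nabla_v\varphi\|_{L^2(\mu)}$. The Riesz representation theorem then gives a curvature field with $\int|a|^2d\mu\leq S$.
\end{proof}

Our competitors come from random curves. Let $\gamma$ be a random smooth unit speed curve with $\Ex\sup_s|\gamma''(s)|^2<\infty$, and suppose that the law $\nu$ of $(\gamma(s),\gamma'(s))$ does not depend on $s$. Differentiating $\Ex\varphi(\gamma(s),\gamma'(s))$ at $s=0$ and using (\ref{dual}), we get
\begin{equation}\label{random}
E[\nu]\leq\Ex|\gamma''(0)|^2.
\end{equation}
For example, take a uniform point of a ball or spherical shell $S$ centered at $x_0$, and a uniformly oriented circle through this point with center $x_0$. This gives a measure $\mu_S$ with
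\begin{equation}\label{circles}
\text{density }\mathbf 1_S\quad\text{and}\quad E[\mu_S]\leq\int_S|x-x_0|^{-2}dx<\infty.
\end{equation}
Finitely many disjoint balls fill $\Omega$ up to an arbitrarily small volume, so $I(m)<\infty$ for $m<|\Omega|$. By Lemma \ref{duallem} the infimum $I(m)$ is attained and $I$ is convex. Hence $I$ is continuous on $(0,|\Omega|)$.

\section{Minimizers of $E$}\label{minsec}

A {\it minimizer} is a measure $\mu\in\A$ with $E[\mu]=I(|\mu|)<\infty$, and $a$ denotes its optimal curvature field. We write $x^\perp:=x-(x\cdot v)v$ and
$$\alpha:=(1-f)^{1/3},\qquad S_f:=\{\alpha<|x|<1\},\qquad V_b(x):=\frac{8(b-|x|^2)}{(b+|x|^2)^2}.$$

\begin{theorem}\label{ballthm}
Let $\Omega$ be the unit ball and $0<f<1$.
\begin{enumerate}
\item For every $b\geq1/3$,
$$\frac1{|S_f|}\int_{S_f}V_b\,dx\leq e(f)\leq\frac3{1+\alpha+\alpha^2}<e_{\rm sp}(f).$$
\item The expansion {\rm(\ref{expansion})} holds.
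\item For every minimizer, $a$ is a multiple of $x^\perp$ almost everywhere.
\item Let $b=3(1-f/2)^{2/3}$. If $f$ is small, every minimizer $\mu$ of mass $f|\Omega|$ and density $\rho$ satisfies, with an absolute constant $C$,
$$\int\left|a+\frac{4x^\perp}{b+|x|^2}\right|^2d\mu+\|\rho-\mathbf 1_{S_f}\|_{L^1}^2\leq Cf^5.$$
\end{enumerate}
\end{theorem}

The bounds for $e(1/2)$ in the introduction follow from (1) with $b=12/5$. Assertion (3) says that the osculating planes of the strands pass through the center.

\begin{theorem}\label{nospool}
Let $\Omega$ be arbitrary. Let $O\subset\Omega$ be a nonempty open set, invariant under the rotations about an axis and disjoint from that axis, and let $v_0(x)$ be the unit azimuthal field. Then no minimizer agrees with $c\,dx\otimes\delta_{v_0(x)}$, for a constant $c>0$, on a neighborhood of the graph of $v_0$ in $O\times\Sp$.
\end{theorem}

The proofs rest on an identity and a construction.

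\begin{lemma}\label{callem}
If $a$ is a curvature field for $\mu$ and $b>0$, then
$$\int|a|^2d\mu=\int\left|a+\frac{4x^\perp}{b+|x|^2}\right|^2d\mu+\int V_b\,d\mu.$$
\end{lemma}

\begin{proof}
Put $D=b+|x|^2$. Equation (\ref{stat}) with $\varphi=8x\cdot v/D$ reads
$$\int\frac{8a\cdot x^\perp}D\,d\mu=\int\left(\frac{16(x\cdot v)^2}{D^2}-\frac8D\right)d\mu.$$
Expand the square, and use $(x\cdot v)^2+|x^\perp|^2=|x|^2$ and $16|x|^2/D^2-8/D=-V_b$.
\end{proof}

\begin{lemma}[Rosettes]\label{roselem}
Let $k\in\{2,3\}$ and let $\tau>0$ be small. There is a random unit speed curve $\gamma$ in $\R^k$, with uniformly bounded curvature, such that the law of $(\gamma(s),\gamma'(s))$ does not depend on $s$, the point $\gamma(s)$ is uniform in $\{1-\tau<|x|^k<1+\tau\}$, and
$$\Ex|\gamma''(0)|^2=\Ex|\gamma(0)|^{-2}-\frac{3\tau^2}{4k^2}+O(\tau^4).$$
\end{lemma}

\begin{proof}
Let $\xi$ be uniform on $\Sp$, let $\omega=\sqrt{3/2}$, and set
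$$t(s)=\tau(\xi_1\cos\omega s+\xi_2\sin\omega s),\qquad R(s)=(1+t(s))^{1/k}.$$
The process $t$ is stationary, and $t(s)$ is uniform in $(-\tau,\tau)$ by Archimedes' theorem. Take the planar curve with polar radius $R$ and angular velocity $\sqrt{1-R'^2}/R$, and apply an independent uniform rotation of $\R^k$. The resulting curve $\gamma$ has unit speed. The law of $(\gamma,\gamma')$ is determined by that of $(R,R')$, so it is as claimed.

From $\gamma\cdot\gamma''=RR''-(1-R'^2)$ and $|\gamma^\perp|^2=R^2(1-R'^2)$ we obtain
$$|\gamma''|^2=\frac{(RR''-1+R'^2)^2}{R^2(1-R'^2)}=\frac1{R^2}+\frac{R''^2}{1-R'^2}-\frac{3R'^2}{R^2}-2\left(\frac{R'}R\right)'.$$
The last term has mean zero by stationarity. In the two middle terms, odd powers of $\tau$ have mean zero by the symmetry $\xi\mapsto-\xi$. Their mean is therefore $(\omega^4-3\omega^2)\tau^2/(3k^2)+O(\tau^4)$, and $\omega^4-3\omega^2=-9/4$.
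\end{proof}

\begin{proof}[Proof of Theorem \ref{ballthm}]
(1) For $b\geq1/3$ the function $V_b$ decreases with $|x|$ in the unit ball. Among densities $0\leq\rho\leq1$ of mass $f|\Omega|=|S_f|$, the integral $\int V_b\rho$ is thus least for $\rho=\mathbf 1_{S_f}$. Lemma \ref{callem} gives the lower bound. The upper bound is the mean of $|x|^{-2}$ over $S_f$, and follows from (\ref{circles}). Finally, $e_{\rm sp}(f)$ is the mean of $(x_1^2+x_2^2)^{-1}$ over a subset of $\Omega$ of volume $|S_f|$. It exceeds the mean of $|x|^{-2}$ over that subset, and hence over $S_f$.

(2) Put $R_0=(1-f/2)^{1/3}$, $\tau=f/(2-f)$ and $|x|^3=R_0^3(1+t)$. If $x$ is uniform in $S_f$, then $t$ is uniform in $(-\tau,\tau)$. For $b=3R_0^2$ we have
$$R_0^2V_b=1-\frac23t+\frac{11}{36}t^2+\cdots,\qquad R_0^2|x|^{-2}=1-\frac23t+\frac59t^2+\cdots,$$
and the odd powers have mean zero. Part (1) gives $R_0^2e(f)\geq1+\frac{11}{108}\tau^2+O(\tau^4)$. Lemma \ref{roselem} with $k=3$, dilated by $R_0$, and (\ref{random}) give
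$$R_0^2e(f)\leq1+\left(\frac5{27}-\frac1{12}\right)\tau^2+O(\tau^4)=1+\frac{11}{108}\tau^2+O(\tau^4).$$
Expanding $R_0^{-2}(1+\frac{11}{108}\tau^2)$ in $f$ yields (\ref{expansion}).

(3) Let $\bar\mu\in\A$ and $\bar\varphi$ be the averages of $\mu$ and $\varphi$ under $O(3)$. The vector $\nabla_v\bar\varphi(x,v)$ is orthogonal to $v$ and is fixed by every reflection that fixes $x$ and $v$. It is therefore a multiple of $x^\perp$. Let $a'$ be the orthogonal projection of $a$ on $\R x^\perp$. Jensen's inequality and (\ref{stat}) give
$$\int(-2v\cdot\nabla_x\varphi-|\nabla_v\varphi|^2)\,d\bar\mu\leq\int(2a'\cdot\nabla_v\bar\varphi-|\nabla_v\bar\varphi|^2)\,d\mu\leq\int|a'|^2d\mu.$$
Hence $\int|a|^2d\mu\leq E[\bar\mu]\leq\int|a'|^2d\mu$, and $a=a'$.

(4) Let $V_*$ be the value of $V_b$ on $|x|=\alpha$. By Lemma \ref{callem} and the proof of (2),
$$\int\left|a+\frac{4x^\perp}{b+|x|^2}\right|^2d\mu+\int_\Omega|V_b-V_*|\,|\rho-\mathbf 1_{S_f}|\,dx=E[\mu]-\int_{S_f}V_b\,dx\leq Cf^5.$$
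The set $\Omega\cap\{|V_b-V_*|<l\}$ has volume at most $Cl$ for every $l>0$, and $|\rho-\mathbf 1_{S_f}|\leq1$. So the second integral is at least a fixed multiple of $\|\rho-\mathbf 1_{S_f}\|_{L^1}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nospool}]
Suppose that $\mu$ is such a minimizer. Test (\ref{stat}) with $\psi(x)\cdot(v-v_0(x))$, where $\psi\in C_c^\infty(O;\R^3)$, multiplied by a cutoff equal to one near the graph. This shows that $a=(v_0\cdot\nabla)v_0$ on the graph, which is the curvature of the circles.

Take the axis as the $x_3$-axis, and choose a ring
$$O'=\{1-\tau<(x_1^2+x_2^2)/R_0^2<1+\tau,\ z_1<x_3<z_2\}\subset O.$$
Let $\mu_0=c\mathbf 1_{O'}dx\otimes\delta_{v_0}$. It is a superposition of circles, so $a$ is a curvature field for $\mu_0$, and hence also for $\mu-\mu_0$. Dilate the rosettes of Lemma \ref{roselem} with $k=2$ by $R_0$, and place them at a uniform height in $(z_1,z_2)$. This gives a measure $\nu$ with the same density as $\mu_0$, and $E[\nu]<\int|a|^2d\mu_0$ if $\tau$ is small. Then $\mu-\mu_0+\nu$ has the same density as $\mu$ and, by subadditivity, smaller energy. This is a contradiction.
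\end{proof}

\section{$\Gamma$-convergence}\label{gammasec}

For a wire $\gamma$ of thickness $r$ we put
$$\mu_r[\gamma]:=\sqrt{12}\,r^2[\gamma],\qquad E_r[\gamma]:=\sqrt{12}\,r^2\B[\gamma].$$
The following theorem consists of the liminf and limsup conditions for $\Gamma$-convergence in $(\mathcal M,d)$. The limit is $E$ on $\A$ and $\infty$ elsewhere.

\begin{theorem}\label{gammathm}\
\begin{enumerate}
\item Let $\gamma_r$ be wires of thickness $r$, for a sequence $r\downarrow0$, with $E_r[\gamma_r]$ bounded. Then $\{\mu_r[\gamma_r]\}$ is relatively compact. If $\mu_r[\gamma_r]\to\mu$, then $\mu\in\A$ and $E[\mu]\leq\liminf E_r[\gamma_r]$.
\item Let $\mu\in\A$ with $E[\mu]<\infty$, and let $\mathcal K$ be a tame knot type. For small $r$ there are closed wires $\gamma_r$ of thickness $r$ and type $\mathcal K$ such that $\mu_r[\gamma_r]\to\mu$ and $E_r[\gamma_r]\to E[\mu]$.
\end{enumerate}
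\end{theorem}

\begin{corollary}\label{mincoro}
Let $\sqrt{12}\,r^2L_r\to m\in(0,|\Omega|)$. Consider the wires of thickness $r$ and length $L_r$ that are open, or closed, or closed of type $\mathcal K$. In each case $\inf E_r\to I(m)$. If $\gamma_r$ are such wires and $E_r[\gamma_r]\to I(m)$, then every cluster point of $\mu_r[\gamma_r]$ is a minimizer.
\end{corollary}

Part (1) of the theorem is proved in \S\ref{liminfsec}. Part (2) and the corollary are proved in \S\ref{limsupsec}.

\section{Lim-inf condition}\label{liminfsec}

We use the following theorem of Kusner \cite{Ku}: {\it a packing of $\R^3$ by circular cylinders of radius one and length $t$ has upper density at most $\pi/\sqrt{12}+10/t$.}

\begin{proof}[Proof of Theorem \ref{gammathm} (1)]
The open balls of radius $r$ about points spaced $\pi r$ apart along $\gamma_r$ are disjoint and lie in $\Omega$. Hence the length is $O(r^{-2})$, which gives compactness. Let $\mu_r[\gamma_r]\to\mu$. For any smooth $\varphi$, the inequality $|\gamma_r''-\nabla_v\varphi|^2\geq0$ can be written as
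$$|\gamma_r''|^2\geq-2\gamma_r'\cdot\nabla_x\varphi-|\nabla_v\varphi|^2+2\frac d{ds}\varphi(\gamma_r,\gamma_r').$$
The integral of the last term is bounded. Integrating, multiplying by $\sqrt{12}\,r^2$ and using (\ref{dual}), we get $E[\mu]\leq\liminf E_r[\gamma_r]$.

It remains to show that $\mu\in\A$. Fix $\Lambda>1$ and $0<\varepsilon<1$. Cut $\gamma_r$ into consecutive arcs of length $(\Lambda+\pi)r$ and one shorter remainder. The initial part of length $\Lambda r$ of such an arc is called its core. Different cores are at distance at least $2r$.

Call an arc good if $\int|\gamma_r''|^2\leq\varepsilon^2/(\Lambda^3r)$ on it. Since $\B[\gamma_r]=O(r^{-2})$, the other arcs have total length $O(1)$. By the Cauchy--Schwarz inequality, the core of a good arc stays within $\varepsilon r$ of its initial tangent segment of length $\Lambda r$, at equal parameters. Thus the cylinders of radius $(1-\varepsilon)r$ about these segments have disjoint interiors.

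Let $Q$ and $Q'$ be open cubes with $\overline Q\subset Q'$, and let $n$ good arcs meet $Q$. For small $r$ their cylinders lie in $Q'$. Repeating $Q'$ periodically and applying Kusner's theorem, we find
$$n\pi(1-\varepsilon)^2\Lambda r^3\leq\left(\frac\pi{\sqrt{12}}+\frac{10}\Lambda\right)|Q'|.$$
The length of $\gamma_r$ in $Q$ is at most $n(\Lambda+\pi)r+O(1)$. Therefore
$$\mu(Q\times\Sp)\leq\frac{1+\pi/\Lambda}{(1-\varepsilon)^2}\left(1+\frac{10\sqrt{12}}{\pi\Lambda}\right)|Q'|.$$
Let $\varepsilon\to0$, $\Lambda\to\infty$ and $Q'\downarrow\overline Q$. We get $\mu(Q\times\Sp)\leq|Q|$ for all cubes, so $\mu\in\A$.
\end{proof}

\section{Lim-sup condition}\label{limsupsec}

The aim of this section is the following approximate form of Theorem \ref{gammathm} (2).

\begin{proposition}\label{recprop}
Let $\mu\in\A$ with $E[\mu]<\infty$, let $\mathcal K$ be a tame knot type, and let $\varepsilon>0$. For all small $r$ there are closed wires $\gamma_r$ of thickness $r$ and type $\mathcal K$, contained in a fixed compact subset of $\Omega$, such that
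$$\mu_r[\gamma_r]\to\mu',\qquad E_r[\gamma_r]\to E',\qquad d(\mu',\mu)<\varepsilon,\qquad E'<E[\mu]+\varepsilon.$$
\end{proposition}

The proof has four parts. In \S\ref{bundlesec} we replace $\mu$ by finitely many overlapping families of closed curves. In \S\ref{sepsec} we make the families disjoint. In \S\ref{chansec} we give them almost rigid cross-sections. Only in \S\ref{wiresec} does the thickness appear. We write $\T$ for a circle and $D_h\subset\R^2$ for the closed disc of radius $h$ about the origin.

\subsection{Bundles}\label{bundlesec}

\begin{definition}[Bundle]
A {\it bundle} $(F,w)$ consists of a smooth embedding $F:\T\times Y\to\Omega$, where $Y\subset\R^2$ is open, and a weight $0\leq w\in C_c^\infty(Y)$. The curve $F_y=F(\cdot,y)$ is the {\it strand} with {\it label} $y$. The measure and the energy of the bundle are
$$\int[F_y]\,w(y)\,dy\quad\text{and}\quad\int\B[F_y]\,w(y)\,dy.$$
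Its {\it body} is the compact set $K=F(\T\times\supp w)$. Its direction field and its density at the point $F(s,y)$ are
\begin{equation}\label{density}
v=\frac{\partial_sF}{|\partial_sF|},\qquad\rho=\frac{w\,|\partial_sF|}{|\det DF|}.
\end{equation}
Two bundles are {\it transversal} if $v_1\times v_2\neq0$ on $K_1\cap K_2$. A {\it system} is a finite family of bundles; its measure, energy and density are the sums of those of its members. It is {\it admissible} if its density is less than one everywhere.
\end{definition}

\begin{lemma}\label{bundlelem}
Let $0\neq\mu\in\A$ with $E[\mu]<\infty$, and let $\varepsilon>0$. There is an admissible system of pairwise transversal bundles whose measure is within $\varepsilon$ of $\mu$ and whose energy is less than $E[\mu]+\varepsilon$.
\end{lemma}

\begin{proof}
{\it Step 1: Long arcs.}
Let $m=|\mu|$, and let $a$ be the optimal curvature field. By (\ref{stat}), $\mu/m$ is a stationary solution of the continuity equation in $\R^6$ with the square integrable velocity field $(v,a)$. The superposition principle \cite[Theorem 8.2.1]{AGS} gives, on any interval $[0,\ell]$, a random integral curve of this field whose law at each time is $\mu/m$. Its first component is a random unit speed $W^{2,2}$-arc $\gamma$ in $\overline\Omega$ with
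$$\mu=\frac m\ell\,\Ex\,[\gamma],\qquad E[\mu]=\frac m\ell\,\Ex\,\B[\gamma].$$

Since $\Omega$ is Lipschitz, there is a smooth vector field whose flow $\Phi_t$ maps $\overline\Omega$ into $\Omega$ for small $t>0$. We have $\B[\Phi_t\circ\gamma]\leq(1+Ct)\B[\gamma]+Ct\ell$. Choose $\lambda<1$ close to one, then $t$ small, and put
$$\tilde\mu:=\frac{\lambda m}\ell\,\Ex\,[\Phi_t\circ\gamma].$$
This measure does not depend on $\ell$. It is within $\varepsilon/2$ of $\mu$, and its density is at most $\lambda(1+Ct)<1$. Also $\frac{\lambda m}\ell\Ex\,\B[\Phi_t\circ\gamma]\leq E[\mu]+\varepsilon/2$ for every $\ell$.

{\it Step 2: Closed curves.}
By the law of large numbers, we may replace the expectations by finite averages with arbitrarily small errors. By connectedness and compactness, any two elements of $\Phi_t(\overline\Omega)\times\Sp$ can be joined within a fixed compact subset of $\Omega$ by an arc of uniformly bounded length and energy. Closing up our arcs in this way changes the measure and the energy by $O(1/\ell)$.

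Each closed curve can be approximated in $W^{2,2}$ by a smooth embedded one. A smooth embedded curve, with a given weight, is approximated in measure and energy by bundles: take normal coordinates for $F$ and concentrate $w$ near $y=0$. Letting $\ell\to\infty$, we obtain systems in a fixed compact subset of $\Omega$ whose measures converge to $\tilde\mu$ and whose energies have upper limit at most $E[\mu]+\varepsilon/2$.

{\it Step 3: The density bound.}
Let $\rho^n$ be the densities of these systems and $\tilde\rho$ that of $\tilde\mu$. Fix a mollifier $\chi$ on $\R^3$ with very small support. Then $\rho^n*\chi\to\tilde\rho*\chi$ uniformly, so $\max\rho^n*\chi<1$ for large $n$. Fix such an $n$. The function $\rho^n*\chi$ is a uniform limit of finite convex combinations of translates $\rho^n(\cdot-z)$ with $z\in\supp\chi$. A corresponding combination of translated systems is admissible. It has the same energy and almost the same measure.

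{\it Step 4: Transversality.}
Fix a strand $\gamma$ of one bundle, and another bundle $(F,w)$. Consider the tuples $(g,s,s',y)$, with $g\in SE(3)$, such that $\gamma(s)=gF(s',y)$ and the two curves are tangent there. For given $(s,s',y)$ the possible motions $g$ form two circles. The tuples therefore form a manifold of dimension five, whose projection to the six-dimensional group $SE(3)$ is null.

By Fubini's theorem, we can move the bundles by arbitrarily small rigid motions so that, for $i\neq j$, almost every strand of the $i$-th bundle is nowhere tangent to a strand of the $j$-th. The system stays admissible. The labels in $\supp w_i$ whose strands have such a tangency in $K_j$ form a compact null set. Multiply $w_i$ by a cutoff that vanishes near these sets and equals one outside a set of small area. The bundles are now pairwise transversal.
\end{proof}

\subsection{Separation of bundles}\label{sepsec}

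\begin{definition}[$\varepsilon$-modification]
A bundle $(\tilde F,\tilde w)$ with label set $\tilde Y\subset Y$ is an {\it $\varepsilon$-modification} of $(F,w)$ if $\tilde w\leq w$, $\int(w-\tilde w)\leq\varepsilon$, and $\|\tilde F_y-F_y\|_{C^2(\T)}\leq\varepsilon$ for all $y\in\supp\tilde w$.
\end{definition}

As $\varepsilon\to0$, the measure and energy of an $\varepsilon$-modification tend to those of $(F,w)$. If $(F,w)$ is transversal to a third bundle, or if their bodies are disjoint, then by compactness this persists for small $\varepsilon$. Derivatives with respect to $y$ are not controlled, so the density may change substantially. We now exploit this freedom.

\begin{lemma}\label{seplem}
Let $(F_1,w_1)$ and $(F_2,w_2)$ be transversal and let $\varepsilon>0$. They have $\varepsilon$-modifications with disjoint bodies such that
$$\tilde\rho_1+\tilde\rho_2\leq\rho_1+\rho_2+\varepsilon\quad\text{in }\Omega.$$
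\end{lemma}

\begin{proof}
Fix a small $\eta>0$.

{\it Step 1: A chart along one strand.}
Let $w_1(y_0)>0$ and $\gamma=F_1(\cdot,y_0)$. There is a smooth vector field $V$ near $\gamma$ that is nowhere tangent to $\gamma$ and equals $v_2$ near $\gamma\cap K_2$. Indeed, $v_2$ is not tangent to $\gamma$ near this compact set. On the remaining arcs we can interpolate, because $\R^3\setminus\R\gamma'(s)$ is connected.

Multiply $V$ by a positive function so that, in the coordinates $(s,y)$ given by $F_1$, its $y$-component at $(s,y_0)$ is a unit vector $n(s)$. Let $n^\perp$ be the rotation of $n$ by a right angle, let $\Psi_t$ be the flow of $V$, and set
$$G(s,t,z):=\Psi_t\left(F_1(s,y_0+zn^\perp(s))\right).$$
Then $G(s,0,0)=\gamma(s)$ and $|\det DG(s,0,0)|=|\det DF_1(s,y_0)|$. The $F_1$-label of $G(s,t,z)$ is $y_0+tn+zn^\perp+O(t^2+z^2)$. Put
$$\theta(s):=\frac{\rho_1+\eta}{\rho_1+\rho_2+2\eta}(\gamma(s))\in(0,1).$$
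On $\gamma$, both $\rho_1/\theta$ and $\rho_2/(1-\theta)$ are at most $\rho_1+\rho_2+2\eta$. By continuity and (\ref{density}), the following hold for all sufficiently small $h$, all $s\in\T$ and all $p,p'\in D_h$.
\begin{enumerate}
\item[(a)] $G$ embeds $\T\times D_h$, and $G(\T\times D_{(1-\eta)h})\subset F_1(\T\times(y_0+D_h))$.
\item[(b)] $\partial_tG$ is parallel to $v_2$ on $K_2\cap G(\T\times D_h)$.
\item[(c)] $\|G(\cdot,p)-F_1(\cdot,y_0+p')\|_{C^2}\leq\eta$.
\item[(d)] Both of the numbers
$$\frac{w_1(y_0+p')\,|\partial_sG(s,p)|}{\theta(s)\,|\det DG(s,p)|},\qquad\frac{\rho_2(G(s,p'))}{1-\theta(s)}$$
are at most $(\rho_1+\rho_2)(G(s,p))+3\eta$.
\item[(e)] $w_1>0$ on $y_0+D_h$, and the disc $y_0+D_{(1-4\eta)h}$ carries at least the fraction $1-9\eta$ of $\int_{y_0+D_h}w_1$.
\end{enumerate}
By Vitali's covering theorem, finitely many disjoint discs $y_0+D_h$ of this kind carry all but $\eta$ of $\int w_1$. The corresponding {\it tubes} $G(\T\times D_{(1-\eta)h})$ are disjoint by (a). We fix them and make the same construction in each.

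{\it Step 2: Lamination.}
Fix a smooth cutoff $0\leq\chi(t,z)\leq1$, equal to one on $D_{(1-2\eta)h}$ and supported in the interior of $D_{(1-\eta)h}$. Let $0<\delta<\eta h$. The constants in $O(\delta)$ below may depend on everything chosen so far. For $k\in\Z$ and $k\delta<z<(k+1)\delta$ define
\begin{align*}
\zeta_1(s,z)&:=k\delta+\theta(s)(z-k\delta),\\
\zeta_2(s,t,z)&:=z+\chi(t,z)\,\theta(s)\left((k+1)\delta-z\right).
\end{align*}
Thus $\zeta_1$ compresses each layer into its lower part, and $\zeta_2$ compresses it into the complementary upper part where $\chi=1$.

For the first bundle we set
$$\tilde F_1(s,y_0+(t,z)):=G(s,t,\zeta_1(s,z))\quad\text{for }|(t,z)|<(1-4\eta)h,\ z\notin\delta\Z.$$
Taken over all the discs, this is a smooth embedding.

For the second bundle let $W$ be the union, over all tubes, of the compact sets $G(\T\times(\supp\chi\cap\{z\in\delta\Z\}))$. Define $H:\Omega\setminus W\to\Omega$ by
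$$H(G(s,t,z)):=G(s,t,\zeta_2(s,t,z))\quad\text{for }(t,z)\in\supp\chi,$$
and as the identity elsewhere. For small $\delta$,
\begin{equation}\label{jac}
\partial_z\zeta_2=1-\chi\theta+O(\delta)\geq(1-\theta)(1-O(\delta))>0.
\end{equation}
So $\zeta_2$ maps each interval $(k\delta,(k+1)\delta)$ injectively into itself. It follows that $H$ is a smooth embedding that maps each tube, with $W$ removed, into that tube.

Let $N\subset Y_2$ be the relatively closed set of labels whose strands meet $W$. Consider the $F_2$-label map on the surfaces $G(\{z=k\delta\})$. By (b), every point of $K_2$ on these surfaces is a critical point. Hence $N\cap\supp w_2$ is null by Sard's theorem. We put
$$\tilde F_2:=H\circ F_2\quad\text{on }\T\times(Y_2\setminus N).$$
Finally, let $\tilde w_i$ be $w_i$ times a smooth cutoff with compact support in the new label set. By (e), we can arrange that $\int(w_i-\tilde w_i)\leq(2+9\int w_1)\eta$.

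{\it Step 3: Verification.}
We have $\zeta_1(\cdot,z)=z+O(\delta)$ in $C^2(\T)$. By (c), the strands of the first bundle move by at most $\eta+O(\delta)$ in $C^2$. By (b), a strand of the second bundle with label in $\supp\tilde w_2$ crosses each tube along lines on which $s$ and $z$ are constant. The function $\zeta_2-z$ and its $t$-derivatives are $O(\delta)$. So these strands move by $O(\delta)$ in $C^2$.

In the chart $G$, the body of the first new bundle lies in the set where
$$|(t,z)|<(1-3\eta)h\quad\text{and}\quad k\delta<z<(k+\theta(s))\delta\ \text{ for some }k.$$
A point of the second new body with $|(t,z)|<(1-3\eta)h$ is the image under $H$ of a point where $\chi=1$. It therefore satisfies $(k+\theta(s))\delta<z<(k+1)\delta$ for some $k$. Thus the bodies are disjoint.

It now suffices to bound each density separately. Outside the tubes, $\tilde\rho_1=0$ and $\tilde\rho_2\leq\rho_2$. Inside a tube, $|\det D\tilde F_1|=\theta|\det DG|$ and $\partial_s\tilde F_1=\partial_sG+O(\delta)$. Also $\det DH=(1+O(\delta))\partial_z\zeta_2$, and $H$ changes the speed of the relevant strands by $O(\delta)$. Hence (\ref{density}) and (\ref{jac}) give
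$$\tilde\rho_2(H(x))\leq(1+O(\delta))\frac{\rho_2(x)}{1-\theta(s)}.$$
By (d), both new densities are at most $\rho_1+\rho_2+3\eta+O(\delta)$. The lemma follows by taking $\eta$ small and then $\delta$ small.
\end{proof}

\subsection{Channels}\label{chansec}

The cross-section of a bundle is sheared along its length, and a hexagonal packing cannot follow the shear. We remove it by a rearrangement on a smaller scale.

\begin{definition}[Channel]
A map between three-dimensional domains has {\it distortion less than $\varepsilon$} if it preserves orientation and the singular values of its differential lie in $(1-\varepsilon,1+\varepsilon)$. A {\it channel} is a smooth embedding $X:(\R/\ell\Z)\times[0,\sigma]^2\to\Omega$. Its measure and energy are $\int[X(\cdot,q)]\,dq$ and $\int\B[X(\cdot,q)]\,dq$.
\end{definition}

\begin{lemma}\label{chanlem}
Let $(F,w)$ be a bundle with $\rho<1$, and let $\varepsilon>0$. Its body contains finitely many disjoint channels of distortion less than $\varepsilon$ whose total measure and energy are within $\varepsilon$ of those of the bundle.
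\end{lemma}

\begin{proof}
Let $w(y_0)>0$, and reparametrize $s$ so that $\gamma=F_{y_0}$ has unit speed on $\R/\ell\Z$. Let $P(s,q)=\gamma(s)+U(s)q$, where $U(s):\R^2\to\R^3$ is a smooth, periodic, positively oriented orthonormal normal frame. The label of $P(s,q)$ is
\begin{equation}\label{label}
y_0+A(s)^{-1}q+O(|q|^2),\qquad A(s):=U(s)^TD_yF(s,y_0).
\end{equation}
Let $\Pi(s)$ be the interior of the ellipse $A(s)D_1$. By (\ref{density}), its area is $\pi w(y_0)/\rho(\gamma(s))>\pi w(y_0)$.

Choose $\lambda<1$ with $\lambda^6|\Pi(s)|>\pi w(y_0)$ for all $s$. Divide the circle by points $s_k$ so finely that $\lambda\Pi(s)\subset\Pi(s')$ whenever $s,s'\in[s_k,s_{k+1}]$. For large $\Lambda$, let $\mathcal G_k$ be the set of unit lattice squares whose interiors meet $\Lambda\lambda^2\Pi(s_k)$. It has three properties.
\begin{itemize}
\item It is connected through common edges, because the ellipse is convex.
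\item Its squares lie in $\Lambda\sqrt\lambda\,\Pi(s)$ for all $s\in[s_k,s_{k+1}]$, if $\Lambda$ is large.
\item The squares of $\mathcal G_{k-1}\cap\mathcal G_k$ cover $\Lambda\lambda^3\Pi(s_k)$. So there are at least $n:=\lfloor\pi\Lambda^2w(y_0)\rfloor$ of them.
\end{itemize}

Choose $n$ squares in each $\mathcal G_{k-1}\cap\mathcal G_k$, to be occupied by tiles at time $s_k$. In a connected graph, any placement of $n$ unlabeled tokens can be changed into any other by moving one token at a time to a vacant neighbor. So during $[s_k,s_{k+1}]$ we can slide the tiles smoothly within $\mathcal G_k$ from one placement to the next, keeping them at rest near the times $s_k$. Their interiors stay disjoint.

After one period the tiles are permuted. A cycle of length $j$ of this permutation gives a smooth path $u:\R/j\ell\Z\to\R^2$ of lower left corners. For each cycle define
$$X(s,q):=P\left(s,\frac h\Lambda u(s)+q\right),\qquad q\in[0,\sigma]^2,\quad\sigma:=\left(1-\frac1\Lambda\right)\frac h\Lambda.$$
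Keep $\Lambda$ and the paths fixed, and let $h\to0$. These maps are disjoint channels with distortion $O(h)$. By (\ref{label}) they lie in $F(\T\times(y_0+D_h))$. Their curves $X(\cdot,q)$ tend in $C^2$ to the $j$-fold cover of $\gamma$.

Hence their total measure and energy are $n\sigma^2([\gamma]+o(1))$ and $n\sigma^2(\B[\gamma]+o(1))$. For the part of the bundle with labels in $y_0+D_h$, the same formulas hold with $\pi h^2w(y_0)$ in place of $n\sigma^2$. The ratio of these two factors tends to one as $\Lambda\to\infty$. So for any $\eta>0$ and any $y_0$ we can fix $\Lambda$ such that both errors are at most $\eta|D_h|$ for all small $h$. Vitali's theorem, applied to $\{w>0\}$, finishes the proof.
\end{proof}

\subsection{Winding a single wire}\label{wiresec}

\begin{lemma}\label{wirelem}
Let $0<\varepsilon<1/20$. Consider finitely many disjoint channels of distortion less than $\varepsilon$, with total measure $\nu$ and total energy $B$. There is a constant $c_*\in[1-9\varepsilon,1]$ with the following property. For all small $r$ there are closed wires $\gamma_r$ of thickness $r$ and type $\mathcal K$, in a fixed compact subset of $\Omega$, such that $\mu_r[\gamma_r]\to c_*\nu$ and $E_r[\gamma_r]\to c_*B$.
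\end{lemma}

\begin{proof}
We lay one thin cable with square cross-section through all the channels, and let the wire run back and forth inside it. Put $Q=(-\frac12,\frac12)^2$. For large $M$, a hexagonal lattice provides a set $\mathcal P\subset MQ$ with an even number $n$ of points such that:
\begin{itemize}
\item the points are at least $2+6\varepsilon$ apart, and at least $1+3\varepsilon$ from $\partial(MQ)$;
\item $1-7\varepsilon\leq\sqrt{12}\,n/M^2\leq1$.
\end{itemize}
Fix $M$ and $\mathcal P$, and put $c_*=(1-2\varepsilon)\sqrt{12}\,n/M^2$. The cable will have cross-section $MrQ$ and will carry $n$ threads, at the positions $r\mathcal P$. We extend each channel map to a slightly larger square, keeping the distortion bound and the disjointness.

{\it Step 1: Winding in one channel.}
Let $X$ be a channel with parameters $\ell$ and $\sigma$. Let $k$ be the largest integer with $S:=\sigma/(2k-1)\geq Mr$; then $S/(Mr)\to1$. Enumerate the $N=4k^2$ sites of $S\Z^2\cap[0,\sigma]^2$ row by row, in alternating directions, as $q_0=(0,0),\dots,q_{N-1}=(0,\sigma)$. Since $N\to\infty$, we can choose $\tau=\tau(r)$ with
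$$T:=(N-1)\tau\in\ell\Z,\qquad\tau\to(1-2\varepsilon)\ell.$$
Let $u:[0,T]\to\R^2$ move straight from $q_i$ to $q_{i+1}$ during the interval of length $\varepsilon\ell$ centered at $(i+\frac12)\tau$, with a fixed smooth monotone profile, and let it rest otherwise. Then $u'$ and $u''$ are $O(r)$.

We add an entrance lead and an exit lead by setting
$$u(-s):=(-g(s),0),\qquad u(T+s):=(-g(s),\sigma)\qquad(0\leq s\leq\beta).$$
Here $\beta<\ell/4$ is fixed. The function $g$ is fixed and smooth, vanishes to infinite order at $0$, and is positive on $(0,\beta]$. We take it so small that $|g'|\leq\varepsilon/3$ and that the map
\begin{equation}\label{cable}
(s,q)\mapsto X(s,u(s)+q)
\end{equation}
has distortion less than $\varepsilon$ on the leads for small $q$.

The moving square $u(s)+SQ$ meets a given square $q_i+SQ$ only during an interval of length at most $\tau+\varepsilon\ell<\ell$. Outside the grid, the two leads use different rows. Consequently
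\begin{equation}\label{disjoint}
(u(s)+SQ)\cap(u(s')+SQ)=\emptyset\quad\text{if }0\neq s-s'\in\ell\Z.
\end{equation}
Thus (\ref{cable}) embeds $[-\beta,T+\beta]\times MrQ$.

{\it Step 2: Joining the channels.}
On the leads, the map (\ref{cable}) does not depend on $r$, because $T\in\ell\Z$. The complement of the channels in $\Omega$ is connected. Order the channels, and join each exit lead to the next entrance lead by a smooth arc in this complement. Prolong the first entrance lead and the last exit lead to straight free ends. We may take the resulting arcs, leads included, to be embedded and disjoint.

The matrices with distortion less than $\varepsilon$ and a prescribed direction of the first column form a connected set. So we can frame the arcs and extend (\ref{cable}) to fixed embeddings of thin boxes around them, with distortion less than $\varepsilon$ and isometric near the free ends. We call these embeddings pipes. For small $r$, the pipes and the windings together embed a single box with cross-section $MrQ$. This is the cable. Its $n$ threads have curvature bounded independently of $r$.

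We check self-avoidance. Take two points of the threads at distance less than $2r$. For small $r$, either both lie in the same pipe, or they have the form
$$X(s,u(s)+rp),\qquad X(s',u(s')+rp'),$$
with the same $X$, with $p,p'\in\mathcal P$ and with $s,s'\in[-\beta/2,T+\beta/2]$. In the second case their preimages under $X$ are at distance less than $2r/(1-\varepsilon)<(2+3\varepsilon)r$. Choose $s''\in s+\ell\Z$ with $|s''-s'|<(2+3\varepsilon)r$. Since $|u'|\leq\varepsilon/3$,
$$|u(s)+rp-u(s'')-rp'|<(2+4\varepsilon)r.$$
By (\ref{disjoint}) and the choice of $\mathcal P$, this forces $s''=s$ and $p'=p$. So the two points lie on the same thread, at arclength distance less than $\pi r$. In a pipe the same argument applies with $u=0$.

{\it Step 3: Closing the wire.}
At each free end the threads are parallel segments. We close them with the $r$-dilate of a cap that does not depend on $r$. In the cap the lines first fan out as $(s,\psi(s)p)$, $p\in\mathcal P$, where $\psi$ increases from one to a large constant. They are then joined in pairs by a fixed smooth tangle, dilated by that constant. If $\psi'$ and $\psi''$ are small and the constant is large, the conditions of Definition \ref{wiredef} hold in the caps too.

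Since $n$ is even, we can choose the two tangles so that, with $n$ straight parallel segments between them, they form one unknotted curve. Tying $\mathcal K$ in one of their arcs gives a curve of type $\mathcal K$. The cable together with two boxes around the caps is the image of a ball under an orientation preserving embedding. Hence the resulting wire $\gamma_r$ also has type $\mathcal K$.

{\it Step 4: The limit.}
The pipes and caps carry length $O(1)$ and energy $O(1/r)$, which are negligible after multiplication by $r^2$. In a channel, the $2$-jet of a thread at $s$ differs by $O(r)$ from that of $X(\cdot,q)$ with $q=u(s)$.

Let $\phi(s,q)$ be continuous and $\ell$-periodic in $s$, with mean $\bar\phi(q)$ over a period. The path $u$ moves by $O(r)$ in one period and advances by one site in time $\tau$. Therefore
$$S^2\int_0^T\phi(s,u(s))\,ds=S^2\tau\sum_i\bar\phi(q_i)+o(1)\to(1-2\varepsilon)\int_{[0,\sigma]^2}\int_0^\ell\phi\,ds\,dq.$$
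Apply this to the integrands of $\int\varphi\,d[X(\cdot,q)]$ and of $\B[X(\cdot,q)]$. There are $n$ threads, and $(1-2\varepsilon)\sqrt{12}\,r^2n/S^2\to c_*$. This gives both limits.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Proposition \ref{recprop} and Theorem \ref{gammathm} (2)]
If $\mu=0$, take a fixed smooth knot. Otherwise start from the system of Lemma \ref{bundlelem}, and apply Lemma \ref{seplem} to each pair of bundles in turn. At each of these finitely many steps, take the parameter so small that three things persist: admissibility, the transversality of all pairs, and the disjointness of the pairs already treated. We obtain bundles with disjoint bodies and densities less than one.

Lemma \ref{chanlem} replaces them by disjoint channels of arbitrarily small distortion, and Lemma \ref{wirelem} gives the wires. The errors in measure and energy are arbitrarily small at every step. This proves the proposition. A diagonal argument and Theorem \ref{gammathm} (1) give Theorem \ref{gammathm} (2).
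\end{proof}

\begin{proof}[Proof of Corollary \ref{mincoro}]
The lower bound and the assertion on cluster points follow from Theorem \ref{gammathm} (1). For the upper bound, let $m<m_1<|\Omega|$. Apply Proposition \ref{recprop} to a minimizer of mass $m_1$, with $\varepsilon<m_1-m$. Then $m':=|\mu'|>m$.

Put $r'=r\sqrt{m'/m}$. The length of $\gamma_{r'}$ is $(1+o(1))L_r$, so a dilation by a factor $1+o(1)$ makes it exactly $L_r$. For small $r$ the dilated curve is a wire of thickness $r$ in $\Omega$. Its energy $E_r$ tends to $(m/m')E'\leq I(m_1)+\varepsilon$. Let $\varepsilon\downarrow0$ and $m_1\downarrow m$, and use the continuity of $I$.

For open wires, construct a closed wire of length $L_r+\pi r$ and remove an arc of length $\pi r$.
\end{proof}

\end{document}
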